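\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
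\newcommand{\bH}{\mathbf H}
\newcommand{\bR}{\mathbf R}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Minimal exponents of determinantal hypersurfaces]{Minimal exponents of determinantal hypersurfaces and their incidence correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the hypersurface in a smooth complex variety $X$ defined by the determinant of an $r\times r$ matrix, and let $W\subseteq X\times\bP^{r-1}$ be the associated incidence correspondence. Bath and Musta\c{t}\u{a} compared the log canonical thresholds of $Z$ and $W$ and related the rationality of their singularities. We find the optimal comparison between their minimal exponents: if $(X,Z)$ is log canonical, then
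$\min\{\ta(W)/r,\,3/2\}\leq\ta(Z)\leq\ta(W)-r+1$.
For non-square matrices we obtain the optimal lower bound, in terms of $\ta(W)$, for the log canonical threshold of the ideal of maximal minors. In particular, the determinant of a $1$-generic matrix has minimal exponent at least $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth, irreducible complex variety $X$ and an $s\times r$ matrix $A$ of regular functions on $X$, where $s\geq r\geq 2$. The $r$-minors of $A$ define a closed subscheme $Z_A$, which we take to be nonempty and different from $X$. The equations $Ay=0$ define the incidence correspondence $W_A\subseteq X\times\bP^{r-1}$. We write $\lct(Z_A)$ and $\lct(W_A)$ for the log canonical thresholds in these ambient varieties. Bath and Musta\c{t}\u{a} proved in \cite[Theorem~1.1]{BM} that
\begin{align}
\lct(Z_A)\geq c\quad&\Longrightarrow\quad\lct(W_A)\geq\min\{rc,\,r-1+c\},\label{BM1}\\
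\lct(W_A)\geq r-1+c'\quad&\Longrightarrow\quad\lct(Z_A)\geq\min\big\{c',\,1+\tfrac{c'-1}{r}\big\}.\label{BM2}
\end{align}
For $s=r$ they also showed that $Z_A$ has rational singularities precisely when $W_A$ has pure codimension $r$ and rational singularities \cite[Theorem~1.3]{BM}.

The log canonical threshold of a local complete intersection $\Gamma$ of pure codimension $d$ is at most $d$, so it cannot distinguish between rational singularities. The \emph{minimal exponent} $\ta(\Gamma)\in\mathbf Q_{>0}\cup\{\infty\}$ does. It was introduced by Saito for hypersurfaces and extended to all $d$ in \cite{CDMO}. One has $\lct(\Gamma)=\min\{\ta(\Gamma),d\}$, and $\ta(\Gamma)=\infty$ exactly when $\Gamma$ is smooth. Furthermore, $\Gamma$ is $k$-Du Bois if and only if $\ta(\Gamma)\geq d+k$, and $k$-rational if and only if $\ta(\Gamma)>d+k$; for $k=0$ these are the usual Du Bois and rational singularities (see \cite{MP2,CDMO,CDM}). When $W_A$ does not have pure codimension $s$, we let $\ta(W_A)$ stand for $\lct(W_A)$, which is then less than $s$.

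Our main result compares the minimal exponents of $Z_A$ and $W_A$ over their whole range.

\begin{thm}\label{thm1}
Suppose that $s=r$.
\begin{enumerate}
\item[i)] If $\ta(Z_A)\geq c$, then $\ta(W_A)\geq\min\{rc,\,r-1+c\}$. If $\ta(Z_A)>2$, then $\ta(W_A)=r-1+\ta(Z_A)$.
\item[ii)] If $\ta(W_A)\geq r-1+c'$, then $\ta(Z_A)\geq\min\big\{c',\,1+\tfrac{c'-1}{r},\,\tfrac32\big\}$.
\end{enumerate}
\end{thm}

For $c,c'\leq 1$, the inequalities are \eqref{BM1} and \eqref{BM2}. The theorem of Bath and Musta\c{t}\u{a} on rational singularities is the consequence that $\ta(Z_A)>1$ if and only if $\ta(W_A)>r$. One of its implications extends to higher singularities.

\begin{cor}
If $s=r$ and $Z_A$ is $k$-Du Bois (respectively, $k$-rational), then $W_A$ has pure codimension $r$ and is $k$-Du Bois (respectively, $k$-rational).
\end{cor}

The converse fails for every $k\geq1$: for the generic symmetric $2\times2$ matrix, $W_A$ is smooth and $\ta(Z_A)=3/2$.

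For non-square matrices, \eqref{BM2} never gives more than $\lct(Z_A)\geq s/r$, even if $W_A$ is smooth. The next result removes this limitation.

\begin{thm}\label{thm2}
If $s>r$ and $\ta(W_A)\geq r-1+c'$, then
$$\lct(Z_A)\geq\min\big\{c',\,1+\tfrac{c'-1}{r},\,\tfrac{r+s-1}{r}\big\}.$$
\end{thm}

The bounds in both theorems are best possible, for all $r$ and $s$ and all positive rational $c$ and $c'$ (see Example~\ref{sharp}). They apply in particular to $1$-generic matrices of linear forms, for which $W_A$ is smooth. Kempf's theorem that the determinant of such a matrix defines a hypersurface with rational singularities (see \cite[Example~3.3]{BM}) says that $\ta(Z_A)>1$. We obtain the sharp bound $\ta(Z_A)\geq3/2$.

The arguments in \cite{BM}, which build on an idea of Docampo \cite{Docampo}, diagonalize $A$ along arcs. We diagonalize it on a log resolution $X'\to X$, and replace the count of codimensions of contact loci by a cohomological argument. The minimal exponent of $W_A$ is that of the function $g=z^{\intercal}Ay$. For $f=\det A$ and $0<\gamma\leq1$, the inequality $\ta(f)\geq1+\gamma$ amounts to the existence of local meromorphic vector fields $\xi$ on $X'$ with $\xi(f)=1$, whose differences have bounded poles. An explicit identity turns such vector fields for $f$ into vector fields for $g$, and this gives Theorem~\ref{thm1}i). In the opposite direction, Saito's direct image theorem shows that a lower bound for $\ta(g)$ forces a class in a long Koszul complex on $X'\times\bP^{r-1}\times\bP^{s-1}$ to vanish. The main step is to choose the coefficients of this complex so that only its last two terms can be responsible for the vanishing. The constants $3/2$ and $(r+s-1)/r$ come from this step.

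Section~\ref{sec2} contains the facts that we need about minimal exponents. The two theorems are proved in Section~\ref{sec3}, which ends with the examples showing optimality. Section~\ref{sec4} treats matrices of linear forms.

\section{Minimal exponents and log resolutions}\label{sec2}

The results in this section are variants of the birational descriptions in \cite{CM} and \cite{SY}. We include proofs, since we need a version that allows exceptional divisors on which the function does not vanish.

Let $Y$ be a smooth, irreducible variety and let $g\in\cO(Y)$ be nonzero. We use right $\mathcal D$-modules. For a mixed Hodge module $\cM$ on $Y$, let $\cM_g=\cM[\partial_t]$ be its direct image by the graph of $g$. It carries a Hodge filtration $F$ and a decreasing $V$-filtration, the latter indexed as for the corresponding left module in \cite[Section~2]{CM}. We shift $F$ so that it starts in degree $0$ on $\omega_Y$ and on $(\omega_Y)_g$. Then $\gr^F\cM_g=(\gr^F\cM)[\tau]$, where $\tau$ is the symbol of $\pm\partial_t$, and a vector field $\xi$ acts by $\xi+\xi(g)\tau$.

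For rational $\gamma\in(0,1]$, Saito's microlocal multiplier ideals $\tV^{k+\gamma}(g)\subseteq\cO_Y$ are given by
$$\cV^\gamma(g):=\gr^FV^\gamma(\omega_Y)_g=\bigoplus_{k\geq0}\tV^{k+\gamma}(g)\,\omega_Y\,\tau^k.$$
We have $\ta(g)\geq c$ if and only if $\tV^c(g)=\cO_Y$ (see \cite[(1.3.8)]{Saito3} and \cite[Section~2]{CM}). In particular, these ideals are trivial away from the singular locus of $\{g=0\}$. If $J_g$ denotes the Jacobian ideal, it follows that
\begin{equation}\label{unit}
\ta(g)\geq c\ \text{ as soon as }\ \tV^c(g)+J_g\ \text{ contains a function with no zeros on }\{g=0\}.
\end{equation}

Given a reduced simple normal crossing (SNC) divisor $G$ on $Y$, put $R_{Y,G}=\Sym T_Y(-\log G)$, and write $R_Y$ when $G=0$. Let $\rho\colon(Y',G')\to(Y,G)$ be a projective birational morphism of such pairs, with $\rho^{-1}(G)\subseteq G'$. For a complex $\cN$ of graded quasi-coherent $R_{Y',G'}$-modules, we set
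$$\rho_\star\cN=\bR\rho_*\big(\cN\otimes^{\mathbf L}_{R_{Y',G'}}\rho^*R_{Y,G}\big).$$
The tensor product is computed by the Koszul complex $\cN\otimes\bigwedge^\bullet T_{Y'}(-\log G')\otimes\rho^*R_{Y,G}$. By the projection formula, $\rho_\star$ is compatible with composition. When $G$ and $G'$ are zero, it is the associated graded of the filtered direct image $\rho_+$ (see \cite{Laumon}). Saito's theorem that $\rho_+$ is bistrict for $F$ and $V$ (\cite[Proposition~3.3.17]{Saito1}, \cite[Theorem~2.14]{Saito2}) therefore takes the following form.

\begin{thm}\label{saito}
If $\rho\colon Y'\to Y$ is a projective birational morphism of smooth varieties and $\cM$ is a mixed Hodge module on $Y'$, then there are canonical isomorphisms
$$\cH^i\rho_\star\big(\gr^FV^\gamma\cM_{g\circ\rho}\big)\simeq\gr^FV^\gamma(\cH^i\rho_+\cM)_g.$$
\end{thm}

We also recall that $\cM\mapsto\gr^FV^\gamma\cM_g$ is an exact functor on mixed Hodge modules. Since $\gamma>0$, it kills those supported on $\{g=0\}$.

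\begin{prop}\label{birational}
Let $\rho\colon Y'\to Y$ be a projective birational morphism of smooth varieties that is an isomorphism over a dense open subset $U$.
\begin{enumerate}
\item[i)] There is a morphism $\cH^0\rho_\star\cV^\gamma(g\circ\rho)\to\cV^\gamma(g)$ that is the identity over $U$.
\item[ii)] Assume that $g$ vanishes on every divisor in $Y\smallsetminus U$ and that $G=\rho^{-1}(Y\smallsetminus U)$ is a divisor. Assume also that ${\rm div}(g\circ\rho)=D+H$, where $\Supp D\subseteq G$, $H$ is smooth, and $G+H$ is reduced and SNC. Consider the $R_{Y',G}$-module
$$\cN^\gamma=\bigoplus_{k\geq0}\omega_{Y'}\big(G-\lceil(k+\gamma)D\rceil\big)\tau^k,$$
on which $\xi$ acts by $\xi(g)\tau$. Then $\cH^i\rho_\star\cN^\gamma=0$ for $i<0$, and there is an isomorphism $\cH^0\rho_\star\cN^\gamma\simeq\cV^\gamma(g)$ that is the identity over $U$. If $\Supp D=G$, then also $\cH^i\rho_\star\cN^\gamma=0$ for $i>0$.
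\end{enumerate}
\end{prop}

\begin{proof}
For i), combine Theorem~\ref{saito} with the trace map $\cH^0\rho_+\omega_{Y'}\to\omega_Y$.

For ii), we write $g$ also for $g\circ\rho$ and take $\cM=\omega_{Y'}(*G)$. Since $F_0\cM=\omega_{Y'}(G)$ is preserved by logarithmic vector fields, $\cN^\gamma$ is an $R_{Y',G}$-submodule of $\gr^F\cM_g$. We claim that the inclusion induces an isomorphism
\begin{equation}\label{snc}
\cN^\gamma\otimes^{\mathbf L}_{R_{Y',G}}R_{Y'}\simeq\gr^FV^\gamma\cM_g.
\end{equation}
This can be checked \'etale locally. Where $g\neq0$ we have $V^\gamma\cM_g=\cM_g$. Filtering by powers of $\tau$ then reduces \eqref{snc} to the standard isomorphism $\omega_{Y'}(G)\otimes^{\mathbf L}_{R_{Y',G}}R_{Y'}\simeq\gr^F\cM$.

Near a zero of $g$, choose coordinates adapted to $G+H$ such that $g=x_1^{a_1}\cdots x_l^{a_l}$ with all $a_i>0$, and $H=\{x_1=0\}$ if $H$ is present. The other coordinates contribute an exterior tensor factor, handled by the same standard isomorphism, so we may assume that $l=\dim Y'$. In this case $V^\gamma\cM_g=V^\gamma(\omega_{Y'})_g$ is generated over $\mathcal D_{Y'}$ by $\eta=\prod_ix_i^{\lceil\gamma a_i\rceil-1}dx$ (see \cite[Section~3]{Saito2} or \cite[Section~4]{CM}). The form $\eta$ also generates $\cN^\gamma$, with relations $\theta_i=x_i\partial_i/a_i-x_1\partial_1/a_1$ for $2\leq i\leq l$.

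The zero locus of the $\theta_i$ in $T^*Y'$ has dimension $l+1$ over $\{g\neq0\}$ and dimension $l$ over $\{g=0\}$. Hence $\theta_2,\ldots,\theta_l,g$ is a regular sequence in $R_{Y'}$. The left side of \eqref{snc} is thus $R_{Y'}/(\theta_2,\ldots,\theta_l)$, and it injects into $\omega_{Y'}[\tau]$, because it does so where $g\neq0$. Since $\eta\theta_i\in\mathbf C\eta$, this injection factors through a surjection onto the associated graded of the filtration $\eta\cdot F_\bullet\mathcal D_{Y'}$. That filtration therefore coincides with $F$, and \eqref{snc} follows.

If $j\colon U\hookrightarrow Y$ is the inclusion, then $\cH^i\rho_+\cM=R^ij_*\omega_U$. This is zero for $i<0$ and is supported on $Y\smallsetminus U$ for $i>0$, while $j_*\omega_U/\omega_Y$ is supported on $\{g=0\}$. Theorem~\ref{saito} now gives all the assertions.
\end{proof}

The first consequence can also be read off from the results of \cite{CDMO}. Throughout, $\epsilon$ denotes a sufficiently small positive rational number.

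\begin{cor}\label{multiplier}
Let $\fa=(f_1,\ldots,f_s)$ be a nonzero ideal on a smooth variety $Y_0$, and let $g=\sum_iz_if_i$ on $Y=Y_0\times(\bA^s\smallsetminus\{0\})$. For every rational $c>0$, we have $\cJ(\fa^{c-\epsilon})\cO_Y\subseteq\tV^c(g)$.
\end{cor}

\begin{proof}
Take a log resolution of $\fa$ that is an isomorphism away from $V(\fa)$, and let $\rho$ be its product with $\bA^s\smallsetminus\{0\}$. If $\fa$ pulls back to $\cO(-D)$, then ${\rm div}(g\circ\rho)=D+H$, where $H$ is a family of hyperplanes. Thus Proposition~\ref{birational}ii) applies, with $G=\Supp D$. For $c=k+\gamma$, the degree $k$ part of $\rho_*\cN^\gamma\to\cH^0\rho_\star\cN^\gamma$ is the required inclusion.
\end{proof}

For the second consequence, let $f$ define a reduced hypersurface $Z$ in a smooth affine variety $X$, and let $U=X\smallsetminus Z_{\rm sing}$. Let $\pi\colon X'\to X$ be a projective log resolution that is an isomorphism over $U$, such that $E=\pi^{-1}(X\smallsetminus U)$ is a divisor and the strict transform $\widetilde Z$ is smooth. Write $\pi^*Z=N+\widetilde Z$ and put
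\begin{equation}\label{notation}
T'=T_{X'}(-\log E),\qquad\cL_c=\cO_{X'}\big(K_{X'/X}+E-\lceil cN\rceil\big)\subseteq\cO_{X'}(*E).
\end{equation}

\begin{cor}\label{criterion}
Let $h\in\cO(X)$ and let $\gamma\in(0,1]$ be rational. Then $h\in\tV^{1+\gamma}(f)+J_f$ if and only if there is
$\xi\in H^0\big(X',T'\otimes(\cO_{X'}(*E)/\cL_\gamma)\big)$ such that $\xi(f)=h$ in $\cO_{X'}(*E)/\cL_{1+\gamma}$.
\end{cor}

\begin{proof}
We have $\pi_\star\cN^\gamma\simeq\cV^\gamma(f)$ by Proposition~\ref{birational}ii). Applying $-\otimes^{\mathbf L}_{R_X}\cO_X$ and taking the degree $1$ part gives
$$\bR\pi_*\cC\simeq\big[T_X\otimes\tV^\gamma(f)\xrightarrow{df}\tV^{1+\gamma}(f)\big],\quad\text{where}\quad\cC=\big[T'\otimes\cL_\gamma\xrightarrow{df}\cL_{1+\gamma}\big].$$
Both complexes are placed in degrees $-1$ and $0$, and over $U$ the isomorphism is the identity of $[T_U\to\cO_U]$. As $X\smallsetminus U$ has codimension at least $2$, the group $\bH^0(U,\cC)=\bH^0(X',\cC(*E))$ contains $\cO(X)/J_f$. As $X$ is affine, the image of $\bH^0(X',\cC)$ in this group is $(\tV^{1+\gamma}(f)+J_f)/J_f$. Hence $h\in\tV^{1+\gamma}(f)+J_f$ if and only if $h$ has zero class in $\bH^0(X',\cC(*E)/\cC)$. For a two-term complex, this means that $h$ is the image of a global section of the term in degree $-1$.
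\end{proof}

\section{Proofs of the main results}\label{sec3}

We write $Z=Z_A$ and $W=W_A$, and $f=\det A$ if $s=r$. Let
$$Q=(\bA^r\smallsetminus\{0\})\times(\bA^s\smallsetminus\{0\}),\qquad Y=X\times Q,\qquad g=z^{\intercal}Ay,$$
where $(y,z)$ are the coordinates on $Q$. If $W$ has pure codimension $s$, then $\ta(W)=\ta(g)$ by \cite[Theorem~1.1]{CDMO}.

In view of \eqref{BM1} and \eqref{BM2}, we only have to consider two cases: either $s=r$ and $\ta(Z)>1$, or $\ta(W)>s$. In both cases $\lct(W)=s$, so $W$ has pure codimension $s$ by \cite[Proposition~2.4]{BM}. If $s=r$, then $\lct(Z)=1$, so $Z$ is reduced, and we put $U=X\smallsetminus Z_{\rm sing}$. If $s>r$, then $\dim Z\leq\dim W\leq\dim X-2$, and we put $U=X\smallsetminus Z$. The statements are local along $Z$. We may thus assume that $X$ is affine and, if $s=r$, that $df$ has no zeros outside $Z$.

Choose a projective log resolution $\pi\colon X'\to X$ of the ideals of minors of $A$ of all sizes, which is an isomorphism over $U$ and such that $E=\pi^{-1}(X\smallsetminus U)$ is a divisor. The ideal of $Z$ pulls back to $\cO(-N-\widetilde Z)$, where $\Supp N=E$. Here $\widetilde Z$ is the strict transform of $Z$, which we take to be smooth, if $s=r$, and $\widetilde Z=0$ otherwise. We use the notation \eqref{notation} in both cases. We put $Y'=X'\times Q$, write $\pi$ also for $Y'\to Y$, and omit pull-backs from the notation.

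Since the ideals of minors are invertible on $X'$, the matrix $A$ has a Smith normal form near every point of $X'$. That is, there are local bases $u_1,\ldots,u_r$ of $\cO_{X'}^r$ and $w_1,\ldots,w_s$ of $\cO_{X'}^s$ such that $w_i^{\intercal}Au_j=0$ for $i\neq j$ and each $d_i=w_i^{\intercal}Au_i$ divides the next. We call these bases \emph{adapted}, and denote by $\bar y_i,\bar z_i$ the corresponding linear coordinates. Thus $g=\sum_{i=1}^rd_i\bar y_i\bar z_i$.

Let $\Lambda_i$ be the part of ${\rm div}(d_i)$ supported on $E$. These divisors are globally defined, they satisfy $\Lambda_1\leq\cdots\leq\Lambda_r$, and their sum is $N$. We have ${\rm div}(d_i)=\Lambda_i$ for $i<r$ and ${\rm div}(d_r)=\Lambda_r+\widetilde Z$. For $i>r$ we set $\Lambda_i=\Lambda_r$. Finally, let $\fa$ be the ideal generated by the entries of $Ay$, and put
$$\fa_i=\fa+\cO(-\Lambda_i)\subseteq\cO_{Y'}.$$
Unless stated otherwise, vector fields on $X'$ act on $\cO_{Y'}$ with the original coordinates $y,z$ held fixed, so that $\xi(g)=z^{\intercal}\xi(A)y$.

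\begin{proof}[Proof of Theorem~\ref{thm1}{\rm i)}]
Suppose that $A$ has corank at least $2$ at some point. The function $f$ is the restriction to $B=0$ of $\det(A+B)$, where $B$ is a generic matrix. At points where $A+B$ has corank $2$, this determinant defines a quadric singularity of rank $4$. The restriction theorem \cite[Theorem~1.2]{CDMO} then gives $\ta(Z)\leq2$.

Consequently, if $\ta(Z)>2$, then $A$ is locally equivalent to $\diag(1,\ldots,1,f)$, and $W\simeq Z$. The difference between the minimal exponent and the codimension is independent of the embedding \cite{CDMO}, so $\ta(W)=r-1+\ta(Z)$.

It remains to show that $\ta(f)\geq1+\gamma$ implies $\ta(g)\geq r+\gamma$, for rational $\gamma\in(0,1]$. After permuting rows and columns, it suffices to do this where $y_1z_1\neq0$. For the rest of this proof we replace $Q$ by this affine open subset.

Apply Corollary~\ref{criterion} with $h=1$. The map $df\colon T'\otimes\cL_\gamma\to\cL_{1+\gamma}$ is surjective, so we can choose local representatives $\xi_a$ in $T'(*E)$, on the members of an open cover of $X'$, such that
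$$\xi_a(f)=1\quad\text{and}\quad\xi_a-\xi_{a'}\in T'\otimes\cL_\gamma.$$
Let $A'$ be obtained from $A$ by deleting the first row and column, and let $C$ be the block diagonal $r\times r$ matrix with blocks $0$ and $\adj(A')$. If $b=(b_1,\ldots,b_r)$ is the first row of $\adj(A)$, then $bAy=fy_1$ and $b_1I-AC=e_1b$. For a vector field $\xi$ on $X'$, we define a vector field on $Y'$ by
$$\Psi(\xi)=b_1\xi-\sum_i\big(C\xi(A)y\big)_i\,\partial_{y_i}+z_1\sum_i\xi(b_i)\,\partial_{z_i}.$$
The map $\Psi$ is $\cO_{X'}$-linear, and
\begin{equation}\label{Psi}
\Psi(\xi)(g)=z^{\intercal}(b_1I-AC)\xi(A)y+z_1\xi(b)Ay=z_1\xi(bAy)=y_1z_1\xi(f).
\end{equation}

Let $\cI=\cJ(Y',\fa^{r-1+\gamma-\epsilon})$ and $\cF=\cI\cdot\cO(K_{X'/X})$. We claim that
\begin{equation}\label{lattice}
\Psi(T'\otimes\cL_\gamma)\subseteq\cF\otimes T_{Y'}.
\end{equation}
Put $\fc=\fa_1\cdots\fa_{r-1}$ and let $\xi\in T'$. The functions $b_i$ and $\xi(b_i)$ lie in $\cO(-\Lambda_1-\cdots-\Lambda_{r-1})\subseteq\fc$. By Cramer's rule, the entries of $C\xi(A)y$ lie in the ideal of $(r-1)$-minors of the matrix $\big(A\mid\xi(A)y\big)$. This ideal is also contained in $\fc$, because the entries of $w_i^{\intercal}A$ and the function
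$$w_i^{\intercal}\xi(A)y=\xi(w_i^{\intercal}A)y-\xi(w_i)^{\intercal}Ay$$
belong to $\fa_i$. Hence $\Psi(T')\subseteq\fc\,T_{Y'}$.

To prove \eqref{lattice}, it is now enough to show that $h\fc\subseteq\cI$ for a local generator $h$ of $\cO(E-\lceil\gamma N\rceil)$. Let $v$ be a divisorial valuation over $Y'$, with log discrepancy ${\rm ld}(v)$. The divisor $E+\widetilde Z+{\rm div}(\bar y_1\cdots\bar y_{r-1})$ is reduced and SNC, and $\gamma\leq1$, so
$${\rm ld}(v)+v(h)\geq\gamma\,v(f)+\sum_{i<r}v(\bar y_i).$$
We have $f\in\fa$, and $\bar y_i\fa_i\subseteq\fa$ for $i<r$. Therefore ${\rm ld}(v)+v(h\fc)\geq(r-1+\gamma)v(\fa)$, which proves the claim.

Put $\eta_a=\Psi(\xi_a)$. By \eqref{lattice}, the differences $\eta_a-\eta_{a'}$ form a cocycle with values in $\cF\otimes T_{Y'}\subseteq\cF\otimes\pi^*T_Y$. Since $Y$ is affine, local vanishing \cite[Theorem~9.4.1]{Lazarsfeld} on a log resolution of $\fa$ dominating $Y'$ gives $H^1(Y',\cF)=0$. We can thus write $\eta_a-\eta_{a'}=\eta'_a-\eta'_{a'}$, with $\eta'_a\in\cF\otimes\pi^*T_Y$. The $\eta_a-\eta'_a$ glue to a vector field on $U\times Q$, which extends to a vector field $\zeta$ on $Y$. By \eqref{Psi},
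$$(\eta_a-\eta_{a'})(g)=0\quad\text{and}\quad\eta'_a(g)=y_1z_1-\zeta(g).$$

By Corollary~\ref{multiplier}, $\cF$ is contained in the degree $r-1$ part of $\cV^\gamma(g\circ\pi)\otimes\omega_Y^{-1}$. Up to a sign, the pair $\big((\eta'_a),(\eta_a-\eta_{a'})\big)$ is therefore a \v{C}ech $0$-cocycle for the degree $r$ part of the Koszul complex
$$\cV^\gamma(g\circ\pi)\otimes\omega_Y^{-1}\otimes{\textstyle\bigwedge^\bullet}T_{Y'}\otimes\pi^*R_Y.$$
Over $U\times Q$, its class is $\big(y_1z_1-\zeta(g)\big)\tau^r$. Proposition~\ref{birational}i) gives $y_1z_1-\zeta(g)\in\tV^{r+\gamma}(g)$, and we conclude by \eqref{unit}.
\end{proof}

We now prepare the proofs of the remaining assertions. Assume that $\ta(g)=\ta(W)>s$, and put
$$c=\min\{\ta(g)/r,\,c_0\},\quad\text{where}\quad c_0=\begin{cases}3/2&\text{if }s=r,\\(r+s-1)/r&\text{if }s>r.\end{cases}$$
We have to prove that $\ta(Z)\geq c$ if $s=r$, and that $\lct(Z)\geq c$ if $s>r$. Note that $c>1$. Write $rc=p+\beta$, with $p$ an integer and $0<\beta\leq1$. The inequality $c\leq c_0$ gives
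\begin{equation}\label{numerics}
p\leq r+s-2,\qquad\text{and}\qquad ck\leq2k-1+s-r\ \text{ for }1\leq k\leq r,\ \text{ unless }(s,k)=(r,1).
\end{equation}

Let $E_e$ be a component of $E$, and let $\lambda_{i,e}$ be its coefficient in $\Lambda_i$. For an integer $m$ with $0\leq m\leq\lambda_{r,e}$, we define a valuation over $Y'$ by
$$v_{e,m}\Big(\sum_{\mu,\nu}h_{\mu\nu}\bar y^\mu\bar z^\nu\Big)=\min_{\mu,\nu}\Big\{\ord_{E_e}(h_{\mu\nu})+\sum_{i<r}(\mu_i+\nu_i)(m-\lambda_{i,e})_+\Big\},$$
where the $h_{\mu\nu}$ are rational functions on $X'$ and $x_+=\max\{x,0\}$. Its center is the subset of $E_e\times Q$ on which $\bar y_i=\bar z_i=0$ for all $i$ with $\lambda_{i,e}<m$.

This valuation does not depend on the adapted bases. Indeed, let $\bar y'_i=\sum_lc_{il}\bar y_l$ be a coordinate for another choice. Then $d_i\bar y'_i$ is an $\cO_{X'}$-linear combination of the entries of $Ay$, hence of the $d_l\bar y_l$. It follows that $\ord_{E_e}(c_{il})\geq(\lambda_{l,e}-\lambda_{i,e})_+$, and so $v_{e,m}(\bar y'_i)\geq(m-\lambda_{i,e})_+$. The same holds for $\bar z'_i$, and the two choices play symmetric roles.

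Put
$$\varphi_e(m)=c\sum_{i=1}^r\min\{m,\lambda_{i,e}\}.$$
For an integer $j$, let $\cJ_j\subseteq\cO_{Y'}$ be the intersection, over all $e$ and $m$, of the valuation ideals $\{v_{e,m}\geq\varphi_e(m)-jm\}$. Each of these imposes a condition only along the center of $v_{e,m}$. Taking $m=\lambda_{r,e}$ shows that on the local section $(y,z)=(u_r,w_r)$ of $Y'\to X'$, we have
\begin{equation}\label{restriction}
\cJ_j|_{(u_r,w_r)}\subseteq\cO_{X'}\big(j\Lambda_r-\lceil cN\rceil\big).
\end{equation}

Let $\fb\subseteq\cO_{Y'}$ be generated by $\fa_r$ and the entries of $z^{\intercal}A$. Since neither $y$ nor $z$ vanishes on $Q$, we have
$$\fb=\sum_{i=1}^r\cO(-\Lambda_i)\cdot(\bar y_i,\bar z_i)=\sum_{i=1}^s\fa_i\bar z_i.$$
The first expression shows that $\xi(g)\in\fb$ for all $\xi\in T_{Y'}(-\log E)$, and that $v_{e,m}(\fb)\geq m$. In particular, $\fb\cJ_j\subseteq\cJ_{j-1}$. Contraction with $dg$ thus defines a complex $\cK$ on $Y'$, with terms
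$$\cK^{-j}={\textstyle\bigwedge^j}T'\otimes\cL_0\otimes\cJ_j\quad\text{for}\quad0\leq j\leq p.$$

\begin{lem}\label{extension}
The section $1$ of $\cK^0(*E)=\cO_{Y'}(*E)$ has zero class in $\bH^0\big(Y',\cK(*E)/\cK\big)$.
\end{lem}

\begin{proof}
The ideals $\fa$, $\fa_i$ and $\cO(-E)$ come from $X'\times(\bA^r\smallsetminus\{0\})$. Take a projective log resolution $\sigma_0$ of these ideals on that variety, which is an isomorphism away from $E\cup V(\fa)$. Let $\sigma\colon Y''\to Y'$ be its product with $\bA^s\smallsetminus\{0\}$. Write $\fa\cO_{Y''}=\cO(-D)$ and $\fa_i\cO_{Y''}=\cO(-M_i)$, and let $G=\Supp(D+\sigma^*E)$.

Both $(X\smallsetminus U)\times Q$ and $V(\fa)$ have codimension at least $2$ in $Y$. As in the proof of Corollary~\ref{multiplier}, Proposition~\ref{birational}ii) applies to $\rho=\pi\circ\sigma$. Since $\rho_\star\cN^\beta$ has no cohomology in negative degrees, we obtain a morphism
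\begin{equation}\label{map1}
\cV^\beta(g)\longrightarrow\rho_\star\cN^\beta=\pi_\star\sigma_\star\cN^\beta,
\end{equation}
where $Y'$ carries the divisor $E$. Because $\fa\subseteq\fb$, the module $\cN^\beta$ is contained in the $\sigma^*R_{Y',E}$-module
$$\cN'=\bigoplus_{k\geq0}\fb^k\cdot\omega_{Y''}\big(G-\lceil\beta D\rceil\big)\tau^k.$$
This gives a morphism $\sigma_\star\cN^\beta\to\bR\sigma_*\cN'$.

We first show that $R^i\sigma_*\cN'=0$ for $i>0$. Over the chart $\bar z_l\neq0$, decompose $\fb^k\cO_{Y''}$ according to the monomials $\bar z^\nu$. The coefficient of $\bar z^\nu$ is the sum of the ideals $\cO(-\sum_i\kappa_iM_i)$, over those $\kappa\in\mathbf Z_{\geq0}^s$ with $|\kappa|=k$ and $\kappa_i\leq\nu_i$ for $i\neq l$. As $M_1\leq\cdots\leq M_s$, the ideal given by the lexicographically largest $\kappa$ contains the others. It therefore suffices to treat, on the source of $\sigma_0$, the line bundles
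$$\omega\Big(G-\lceil\beta D\rceil-\sum_i\kappa_iM_i\Big)=\omega(\lceil L\rceil),\quad\text{where}\quad L=-\sum_i\kappa_iM_i-(\beta-\epsilon)D+\epsilon\sigma_0^*E.$$
The divisor $L$ is $\sigma_0$-nef and has SNC support, so the relative Kawamata--Viehweg theorem gives the vanishing.

Next, we show that $\sigma_*\cN'$ is contained in the $R_{Y',E}$-module
$$\cN''=\bigoplus_{k\geq0}\cJ_{p-k}\,\omega_{Y'}(E)\,\tau^k.$$
This is clear away from $E$. Fix $v=v_{e,m}$ and a local generator $\Omega$ of $\omega_{Y'}(E)$. At the center of $v$, the sheaf $\omega_{Y''}(G)$ has a generator
$$h_0\Omega=\Big(\bigwedge_l\frac{dt_l}{t_l}\Big)\wedge d\bar z_1\wedge\cdots\wedge d\bar z_s,$$
where the $t_l$ are rational functions on $X'\times\bA^r$. Up to a unit, $h_0\bar y_1\cdots\bar y_r$ is the determinant of the matrix $\big(\partial(t_l)/t_l\big)$. Here $\partial$ runs over the $\bar y_i\partial_{\bar y_i}$ and over a basis of $T'$, acting with the $\bar y_i$ held fixed. None of these derivations decreases $v$, so $v(h_0)\geq-\sum_i(m-\lambda_{i,e})_+$. If $h\Omega\tau^k$ is a section of $\sigma_*\cN'$ and $j=p-k$, we deduce that
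$$v(h)\geq(k+\beta)m-\sum_{i=1}^r(m-\lambda_{i,e})_+\geq(rc-j)m-c\sum_{i=1}^r(m-\lambda_{i,e})_+=\varphi_e(m)-jm.$$
The case $m=0$ shows that $h$ is regular, and hence $h\in\cJ_j$.

Combining these facts with \eqref{map1}, we get a morphism $\cV^\beta(g)\to\pi_\star\cN''$ in the derived category of graded $R_Y$-modules. Over $U\times Q$, it is a morphism of sheaves $\cV^\beta(g)\to\omega_Y[\tau]$. It is the inclusion on a dense open subset, and therefore on all of $U\times Q$.

Now restrict scalars to $\Sym T_X\subseteq R_Y$, apply $-\otimes^{\mathbf L}_{\Sym T_X}\cO_Y$, and take the degree $p$ part. By the projection formula, this gives a morphism
$$\Big[{\textstyle\bigwedge^p}T_X\otimes\tV^\beta(g)\to\cdots\to T_X\otimes\tV^{rc-1}(g)\to\tV^{rc}(g)\Big]\longrightarrow\bR\pi_*\cK,$$
which is the inclusion of Koszul complexes over $U\times Q$. Since $\ta(g)\geq rc$, we have $1\in\tV^{rc}(g)$. The class of $1$ in $\bH^0(U\times Q,\cK)=\bH^0(Y',\cK(*E))$ thus lifts to $\bH^0(Y',\cK)$, which proves the lemma.
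\end{proof}

Let $P=\bP^{r-1}\times\bP^{s-1}$ and let $q\colon X'\times P\to X'$ be the projection. The ideals $\cJ_j$ are bihomogeneous in $(y,z)$. We denote by $\cQ_j$ the sheaf on $X'\times P$ given by the part of $\cO_{Y'}(*E)/\cJ_j$ of bidegree $(-j,-j)$. We also put
$$\gamma=c-1,\qquad\Lambda'=N-\Lambda_r,\qquad\Delta=\Lambda_r-\Lambda_{r-1}.$$

\begin{lem}\label{cohomology}
Let $1\leq j\leq p$. Then $R^lq_*\cQ_j=0$ for all $l<j$, unless $s=r$ and $j=1$. In that case, every local section of $q_*\cQ_1$ is represented on the chart $\bar y_r\bar z_r\neq0$ by $h/(\bar y_r\bar z_r)$, for some $h\in\cO_{X'}\big(-\Lambda'-\lceil\gamma(N-\Delta)\rceil\big)$.
\end{lem}

\begin{proof}
We work over an affine open subset of $X'$ with adapted bases, and use the \v{C}ech double complex of the standard covers of the two projective spaces. Its terms are indexed by nonempty subsets $I\subseteq\{1,\ldots,r\}$ and $J\subseteq\{1,\ldots,s\}$. The term for $(I,J)$ has degree $|I|+|J|-2$, and corresponds to inverting the $\bar y_i$ with $i\in I$ and the $\bar z_i$ with $i\in J$.

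The complex is a direct sum over the Laurent monomials $\bar y^\mu\bar z^\nu$ with $\sum_i\mu_i=\sum_i\nu_i=-j$. Fix such a monomial. The sets $I_0=\{i\mid\mu_i<0\}$ and $J_0=\{i\mid\nu_i<0\}$ are nonempty, and the monomial occurs for $(I,J)$ exactly when $I\supseteq I_0$ and $J\supseteq J_0$. Put
$$\psi_e(m)=\varphi_e(m)-jm-\sum_{l<r}(\mu_l+\nu_l)(m-\lambda_{l,e})_+,\qquad B_i=\sum_e\Big\lceil\max_{0\leq m\leq\lambda_{i,e}}\psi_e(m)\Big\rceil E_e.$$
For $i=\min(I\cup J)$, the center of $v_{e,m}$ meets the chart $(I,J)$ if and only if $m\leq\lambda_{i,e}$. On this chart, the coefficient of our monomial therefore ranges over $\cO(*E)/\cO(-B_i)$.

Filter the coefficients by $\cO(*E)\supseteq\cO(-B_1)\supseteq\cdots\supseteq\cO(-B_r)$, and write $\cO(-B_0)$ for $\cO(*E)$. The $i$th graded piece of our complex is
$$\big(\cO(-B_{i-1})/\cO(-B_i)\big)\otimes_{\mathbf C}C_i,$$
where $C_i$ has one basis vector for each $(I,J)$ with $I_0\subseteq I\subseteq\{i,\ldots,r\}$ and $J_0\subseteq J\subseteq\{i,\ldots,s\}$. If it is nonzero, $C_i$ is a shifted tensor product of copies of $[\mathbf C\xrightarrow{\sim}\mathbf C]$. It is thus exact, unless $I_0=\{i,\ldots,r\}$ and $J_0=\{i,\ldots,s\}$. In that case it is concentrated in degree $2k-2+s-r$, where $k=r-i+1$.

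Suppose that we are in this case and that this degree is less than $j$. Then $2k-1+s-r\leq j\leq r+s-2$, so $k<r$ and $i\geq2$. On the interval $[\lambda_{i-1,e},\lambda_{i,e}]$, the function $\psi_e$ is affine, with slope
$$ck-j-\sum_{l<i}(\mu_l+\nu_l),$$
and $\mu_l,\nu_l\geq0$ for $l<i$. If this slope is nonpositive, then $B_i=B_{i-1}$ and the graded piece is zero. By \eqref{numerics}, the slope can be positive only if $s=r$ and $k=1$. Since then $c\leq3/2$, we must also have $j=1$ and $\mu_l=\nu_l=0$ for $l<r$.

The only cohomology in degrees less than $j$ thus comes from the monomial $1/(\bar y_r\bar z_r)$, and it is the last step $\cO(-B_{r-1})/\cO(-B_r)$ of the filtration. For this monomial, $\psi_e(m)=\varphi_e(m)-m$ is increasing, so $B_{r-1}=\Lambda'+\lceil\gamma(N-\Delta)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1}{\rm ii)} and \ref{thm2}]
The direct image of $\cK(*E)/\cK$ by the affine morphism $Y'\to X'\times P$ splits according to bidegree. The summand containing $1$ is a complex $\overline\cK$ with terms
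$$\overline\cK{}^{-j}={\textstyle\bigwedge^j}T'\otimes\cL_0\otimes\cQ_j.$$
By Lemma~\ref{extension}, the class of $1$ in $\bH^0(X'\times P,\overline\cK)$ is zero. By Lemma~\ref{cohomology} and the Leray spectral sequence, $H^{j-1}(X'\times P,\overline\cK{}^{-j})=0$ for $j\geq2$. In the hypercohomology spectral sequence, only the first differential can therefore hit $H^0(X'\times P,\overline\cK{}^0)$. We conclude that there is
\begin{equation}\label{theta}
\theta\in H^0(X',T'\otimes\cL_0\otimes q_*\cQ_1)\quad\text{such that}\quad z^{\intercal}\theta(A)y=1\ \text{ in }\ \cL_0\otimes\cQ_0.
\end{equation}

If $s>r$, then $q_*\cQ_1=0$, so $1\in\cL_0\cJ_0$. By \eqref{restriction}, this gives $1\in\cL_c$, and thus $K_{X'/X}+E\geq cN$. Hence $\lct(Z)\geq c$, and Theorem~\ref{thm2} is proved.

Suppose now that $s=r$. Given adapted bases, use Lemma~\ref{cohomology} to write $\theta=\theta_0/(\bar y_r\bar z_r)$. The function $\delta=f/d_r$ has divisor $\Lambda'$, so
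$$\xi:=\theta_0/\delta\in T'\otimes\cL_0\big(-\lceil\gamma(N-\Delta)\rceil\big).$$
Since $\gamma\leq1$, the class of $\xi$ in $T'\otimes(\cL_0/\cL_\gamma)$ is killed by $\cO(-\Delta)$.

We claim that this class is independent of the adapted bases. It is enough to check this near $\Supp\Delta$. Let primes refer to a second choice. We have
\begin{equation}\label{adjugate}
\adj(A)=\sum_{i=1}^r\frac{f}{d_i}\,u_iw_i^{\intercal}\equiv\delta\,u_rw_r^{\intercal}\pmod{\delta\,\cO(-\Delta)},
\end{equation}
and likewise for the second choice. If $a=\bar y_r(u'_r)\,\bar z_r(w'_r)$, then comparing the two congruences gives $a\delta'/\delta\equiv1$ modulo $\cO(-\Delta)$. In particular, $a$ is a unit, so the section $(u'_r,w'_r)$ lies in both charts $\bar y_r\bar z_r\neq0$ and $\bar y'_r\bar z'_r\neq0$. Restricting the two expressions for $\theta$ to this section and using \eqref{restriction} with $j=1$, we find
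$$\theta_0/a-\theta'_0\in T'\otimes\cL_0\big(\Lambda_r-\lceil cN\rceil\big)=T'\otimes\cL_\gamma(-\Lambda').$$
Hence $\xi'\equiv\frac{\delta}{a\delta'}\,\xi\equiv\xi$ modulo $T'\otimes\cL_\gamma$, as claimed. We thus have a global section $\xi$ of $T'\otimes(\cL_0/\cL_\gamma)$.

By \eqref{adjugate} and Jacobi's formula,
$$\xi(f)=w_r^{\intercal}\theta_0(A)u_r+\sum_{i<r}\frac{f}{d_i}\,w_i^{\intercal}\xi(A)u_i.$$
The first term is congruent to $1$ modulo $\cL_{1+\gamma}$, by \eqref{theta} and \eqref{restriction}. For $i<r$ and $\zeta\in T'$, the function
$$w_i^{\intercal}\zeta(A)u_i=\zeta(d_i)-\zeta(w_i)^{\intercal}Au_i-w_i^{\intercal}A\zeta(u_i)$$
is divisible by $d_i$, so the other terms lie in $f\cL_0$. It follows that $\xi(f)-1$ lies in the image of the injective map
$$\cL_0/\cL_\gamma\xrightarrow{\ \cdot f\ }\cO_{X'}(*E)/\cL_{1+\gamma}.$$
We have $\cL_\gamma=\cO\big(K_{X'/X}-\lfloor(\gamma-\epsilon)\pi^*Z\rfloor\big)$, so $H^1(X',\cL_\gamma)=0$ by local vanishing. Since also $H^0(X',\cL_0)=\cO(X)$, there is $h\in\cO(X)$ such that $\xi(f)=1+fh$ in $\cO_{X'}(*E)/\cL_{1+\gamma}$. Corollary~\ref{criterion} and \eqref{unit} now give $\ta(f)\geq1+\gamma=c$.
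\end{proof}

\begin{rmk}
Suppose that $s=r$ and that $A$ has corank at most $k$ everywhere, where $2\leq k\leq r$. Locally, $A$ is equivalent to the direct sum of an identity matrix and a $k\times k$ matrix $A_0$. We then have $Z_A=Z_{A_0}$ and $\ta(W_A)=r-k+\ta(W_{A_0})$. The denominator $r$ in Theorem~\ref{thm1}ii) can therefore be replaced by $k$.
\end{rmk}

\begin{eg}\label{sharp}
We show that none of the bounds can be improved. Every positive rational number is the minimal exponent $n/d$ of a Fermat polynomial $x_1^d+\cdots+x_n^d$ with $d\geq2$. We also use that if the ideal of $Z$ vanishes to order $m\geq2$ at a point, then $\dim(X)/m$ is an upper bound for $\lct(Z)$ and, when $s=r$, for $\ta(Z)$ (see \cite[Theorem~1.2]{CDMO}).

a) Let $\ta(h)=c$ and $A=\diag(1,\ldots,1,h)$. Then $\ta(Z)=c$ and $\ta(W)=r-1+c$. This accounts for the terms $r-1+c$ and $c'$ in Theorem~\ref{thm1}. For $c\leq1$, adding $s-r$ zero rows accounts for the term $c'$ in Theorem~\ref{thm2}.

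b) Let $c<1$ and $A=\diag(h_1,\ldots,h_r)$, where the $h_i$ are copies of $h$ in disjoint sets of variables. Then $\ta(Z)=c$. Where $y_1\cdots y_r\neq0$, the ideal of $W$ is $(h_1,\ldots,h_r)$, so $\ta(W)\leq rc$. This accounts for the term $rc$.

c) Given $c'>1$, write $r-1+c'=n/d$ with $n\geq s$ and $d\geq2$. Let the entries of $A$ be general forms of degree $d$ on $\bA^n$. By Bertini's theorem, the equations $Ay=0$ meet transversally in $\bP^{n-1}\times\bP^{r-1}$. Hence $W$ has pure codimension $s$, and blowing up $\{0\}\times Q$ gives a log resolution of $g$ with smooth strict transform. By \cite[Corollary~D]{MP1}, we have $\ta(W)\geq n/d=r-1+c'$. The ideal of $Z$ vanishes to order $dr$ at the origin, and $\frac{n}{dr}=1+\frac{c'-1}{r}$. This accounts for the middle term in Theorems~\ref{thm1}ii) and \ref{thm2}.

d) Let $A=(x_{i+j-1})$ be the $s\times r$ Hankel matrix on $\bA^{r+s-1}$. The derivatives $\partial g/\partial x_i$ are the coefficients of a product of two nonzero polynomials, so $\ta(W)=\infty$. The ideal of $Z$ vanishes to order $r$ at the origin, which accounts for the term $(r+s-1)/r$. The direct sum of the $2\times2$ Hankel matrix and an identity matrix accounts for the term $3/2$.

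e) More generally, replace the $2\times2$ block in d) by $\left(\begin{smallmatrix}x_1&x_2+h\\x_2-h&x_3\end{smallmatrix}\right)$, where $h$ is a nonconstant polynomial in other variables. Then $W$ is still smooth, and $\ta(Z)=\frac32+\frac12\lct(h)$ by the Thom--Sebastiani theorem. Thus every rational number in $[3/2,2]$ occurs as $\ta(Z)$ with $\ta(W)=\infty$.
\end{eg}

\section{Matrices of linear forms}\label{sec4}

Let $X=\bA^n$ and $A=\sum_{i=1}^nx_iA_i$, where the $A_i$ are constant $s\times r$ matrices. Let $B$ be the subscheme of $P=\bP^{r-1}\times\bP^{s-1}$ defined by the bilinear forms $z^{\intercal}A_iy$. The matrix $A$ is \emph{$1$-generic}, in the sense of \cite{Eisenbud}, if $B$ is empty. We refer to \cite[Section~7]{BD} for earlier results on the singularities attached to $1$-generic and Hankel matrices, and to \cite{Lin} for the Bernstein--Sato polynomial of the Hankel determinant.

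\begin{cor}
Suppose that $W_A$ has pure codimension $s$ and that $b=\lct(P,B)\geq r$. Then
$$\ta(Z_A)\geq\min\big\{\tfrac br,\tfrac32\big\}\ \text{ if }s=r,\qquad\text{and}\qquad\lct(Z_A)\geq\tfrac1r\min\{b,\,r+s-1\}\ \text{ if }s>r.$$
\end{cor}

\begin{proof}
We have $g=\sum_ix_i\cdot z^{\intercal}A_iy$. By \cite{Mustata}, the minimal exponent of a function of this form is the log canonical threshold of the ideal generated by the coefficients of the $x_i$. Hence $\ta(W_A)=b$, and Theorems~\ref{thm1} and \ref{thm2} apply.
\end{proof}

\begin{cor}
Let $A$ be $1$-generic.
\begin{enumerate}
\item[i)] If $s=r$, then $\frac32\leq\ta(Z_A)\leq2$. If $A$ is also symmetric, then $\ta(Z_A)=\frac32$.
\item[ii)] If $s>r$, then $\lct(Z_A)\geq\frac{r+s-1}{r}$, with equality for the Hankel matrix.
\end{enumerate}
\end{cor}

\begin{proof}
Since $B$ is empty, $g$ has no critical points, so $W_A$ is smooth of codimension $s$. The lower bounds follow from Theorems~\ref{thm1} and \ref{thm2}, and the equality in ii) from Example~\ref{sharp}d). The matrix $A$ has corank $r\geq2$ at the origin, so $\ta(Z_A)\leq2$ by the first paragraph of the proof of Theorem~\ref{thm1}i). If $A$ is symmetric, we run the same argument with a generic symmetric matrix in place of a generic one. The quadric then has rank $3$, and we get $\ta(Z_A)\leq3/2$.
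\end{proof}

\begin{thebibliography}{CDMO24}

\bibitem[BM26]{BM} D.~Bath and M.~Musta\c{t}\u{a}, \emph{On singularities of determinantal hypersurfaces}, arXiv:2601.22072.

\bibitem[BD23]{BD} N.~Budur and A.-K.~Doan, \emph{Deformations with cohomology constraints: a review}, arXiv:2311.08052.

\bibitem[CDM24]{CDM} Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, J. \'Ec. polytech. Math. \textbf{11} (2024), 849--873.

\bibitem[CDMO24]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a}, and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. \textbf{811} (2024), 219--256.

\bibitem[CM25]{CM} Q.~Chen and M.~Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

\bibitem[Doc13]{Docampo} R.~Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2241--2269.

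\bibitem[Eis88]{Eisenbud} D.~Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. \textbf{110} (1988), 541--575.

\bibitem[Lau83]{Laumon} G.~Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\mathcal D$-modules filtr\'es}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math., vol.~1016, Springer, 1983, 151--237.

\bibitem[Laz04]{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Lin26]{Lin} X.~Lin, \emph{The Bernstein--Sato polynomial of the Hankel determinant}, arXiv:2609.19763.

\bibitem[Mus22]{Mustata} M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials for general ideals vs.\ principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3655--3662.

\bibitem[MP20]{MP1} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\mathbf Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

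\bibitem[MP22]{MP2} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[Sai88]{Saito1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Saito2} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai16]{Saito3} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SY23]{SY} C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\end{thebibliography}

\end{document}
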